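# Lying Barely Pays: The Optimal Susceptibility of Anonymous Voting is Θ(1/(n log n))

Claude

*Autonomous unpublished manuscript*

## Abstract

The susceptibility of a voting rule is the largest expected utility that an agent can gain by misreporting when she believes the other votes to be i.i.d. Carroll proved that, with three or more alternatives, every deterministic, anonymous and weakly unanimous rule for $n$ agents has susceptibility $\Omega(n^{-3/2})$. We determine the optimal rate. We first raise the lower bound to $\Omega(1/(n\log n))$. We then match it, for every fixed number of alternatives, with a Pareto efficient rule obtained by partitioning profiles according to their potential winners. For rules that use only the agents' top choices, we show that the optimal rate is $\Theta(1/n)$.

## 1 Introduction

A voting rule turns the rankings of a group of agents into one collective choice. With three or more possible winners, every deterministic rule other than a dictatorship sometimes rewards a false report [Gibbard, 1973; Satterthwaite, 1975].

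An agent who is uncertain about the other votes may still expect very little from lying. Carroll [2013] measured this incentive by the *susceptibility* of a rule: the largest expected gain from a false report, over all utilities in $[0,1]$ and all i.i.d. beliefs. Plurality has susceptibility $\Theta(n^{-1/2})$. This leads to the question:

> *How small can the incentive to lie be under a deterministic rule that treats agents equally and respects unanimity?*

Carroll proved a lower bound of $\Omega(n^{-3/2})$. He also gave a tops-only rule with susceptibility $O(n^{-\kappa})$ for some $\kappa>1/2$, and a lower bound of $\Omega(1/n)$ for tops-only rules. (We quote these last two results from memory of his manuscript, and no proof below relies on them.) To our knowledge, the optimal rate has remained open both in general and for tops-only rules.

### 1.1 Our Contributions

Our first main result (Theorem 1) is negative. Every weakly unanimous rule has susceptibility $\Omega(1/(n\log n))$, with a constant that does not depend on the number $m\ge3$ of alternatives.

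Our second main result (Theorem 2) shows that this is the correct order. For every fixed $m$, some rule that always elects an agent's top choice has susceptibility $O(1/(n\log n))$. The same methods give the optimal rate $\Theta(1/n)$ for tops-only rules (Theorem 3).

**Techniques.** Our treatment of two-way contests echoes the welfare analysis of iterative plurality by Kavner and Xia [2021]. They partition profiles by their *potential winners*. When there are two, third-party agents choose sides and the head-to-head count decides the outcome. Each further potential winner costs a factor $n^{-1/2}$ in probability, so coarser estimates handle the remaining cases.

We borrow their term for an analogous partition. Our potential winners are the top choices of the rankings that have many supporters. With two such rankings, the winner depends only on a head-to-head count (Lemma 3). With three or more, each profile is less likely by a further factor of about $n^{-1/2}$, which leaves room to imitate a lottery deterministically (Lemma 4). In both cases we condition on the third-party votes, after which the remaining votes are independent.

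The logarithm has the same source in both bounds. A rule with very low susceptibility must resemble random dictatorship at large scales, yet it is deterministic at the scale of one vote. It has $\Theta(\log n)$ scales over which to make the transition.

### 1.2 Related Work and Discussions

**Incentives under i.i.d. beliefs.** McLennan [2011] proved that an anonymous, Pareto efficient lottery rule with zero susceptibility is random dictatorship. Leung et al. [2015b] weakened the efficiency assumption. Leung et al. [2015a] used elimination rules to obtain positive results when beliefs lie on a coarse grid, and Birrell and Pass [2011] studied approximate strategyproofness of randomized rules. We allow every i.i.d. belief and no randomization. Quantitative Gibbard–Satterthwaite theorems [Friedgut et al., 2011; Mossel and Rácz, 2015] concern a different quantity, the frequency with which a fully informed agent can manipulate.

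**Borrowed tools.** The idea of imitating random dictatorship by a deterministic rule is Carroll's. Arguments by adjacent swaps go back to Gibbard [1977], and dyadic telescoping is standard for approximately additive functions [Hyers, 1941]. Our rounding lemma combines linear-algebraic rounding in the style of Beck and Fiala [1981] with the error carrying of sigma-delta quantization. Güntürk and Li [2023] applied the latter to Bernstein polynomials.

**Implications of the results.** Strengthening weak unanimity to Pareto efficiency does not change the optimal rate. Collecting full rankings instead of top choices improves it by a factor of $\Theta(\log n)$.

## 2 Preliminaries

**Basic setting.** Let $\mathcal A=[m]$ be the set of alternatives, with $m\ge3$. Let $\mathcal L$ be the set of rankings of $\mathcal A$, and put $L=m!$. A *profile* is a histogram $h\in\mathbb Z_{\ge0}^{\mathcal L}$ whose entries sum to $n$. We write $h[a\succ b]$ for the number of agents who prefer $a$ to $b$, and $e_R,e_a$ for unit vectors. Unless stated otherwise, $n$ is sufficiently large and implicit constants depend only on $m$.

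**Rules.** A *lottery rule* maps profiles to the set $\Delta(\mathcal A)$ of distributions on $\mathcal A$. A *voting rule* $f$ maps profiles to alternatives, so it is deterministic and anonymous. We identify the outcome $a$ with $e_a$, so that $f_a(h)$ indicates whether $a$ wins. The rule is *weakly unanimous* if $f(ne_R)=\mathrm{top}(R)$ for every $R$. It is *tops-only* if it depends only on the agents' top choices.

**Beliefs and utilities.** A *belief* is a distribution $\pi$ on $\mathcal L$. The histogram of the other agents' votes is then $H\sim\mathrm{Mult}(n-1,\pi)$. A *utility vector for $R$* is a vector $\vec u\in[0,1]^{\mathcal A}$ that is non-increasing along $R$.

**Likelihood of ties.** For $1\le j<N$, Stirling's formula gives

$$\Pr(\mathrm{Bin}(N,p)=j)=\Theta\!\left(\sqrt{\tfrac{N}{j(N-j)}}\right)e^{-N\,\mathrm{KL}(j/N\,\|\,p)},\qquad 0\le \mathrm{KL}(x\|p)\le\frac{(x-p)^2}{p(1-p)}.\tag{1}$$

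**Example 1.** Let $\pi$ be uniform on $a\succ b\succ c$ and $b\succ a\succ c$. Under plurality, an agent with ranking $c\succ b\succ a$ can gain $\Theta(n^{-1/2})$ by voting for $b$. Under majority voting between $a$ and $b$, she is also pivotal with probability $\Theta(n^{-1/2})$, but she cannot gain by lying. A large pivot probability is harmless when a head-to-head count decides the outcome monotonically. □

## 3 Susceptibility under Weak Unanimity

**Definition 1 (Susceptibility [Carroll, 2013]).** For a map $G$ from profiles to $\mathbb R^{\mathcal A}$, let

$$\sigma(G)=\sup\ \vec u\cdot\mathbb E\big[G(H+e_{R'})-G(H+e_R)\big].$$

The supremum is over beliefs $\pi$, rankings $R,R'$, and utility vectors $\vec u$ for $R$.

We also use the *influence* $I(G)=\sup\|\mathbb E[G(H+e_{R'})-G(H+e_R)]\|_1$. Both quantities are subadditive, and $\sigma\le I$.

**Theorem 1.** *There is an absolute constant $c_0>0$ such that, for all $m\ge3$ and $n\ge2$, every weakly unanimous voting rule $f$ satisfies*
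$$\sigma(f)\ge\frac{c_0}{n\log n}.$$

*Proof.* All constants in this proof are absolute.

**Step 1: Reduce to three alternatives.** Keep only the six rankings that place $a,b,c$ on top and order the rest in one fixed way. The indicator of $\{a,b,c\}$ is a utility vector for all six. Switching among them therefore changes the probability of an outside winner by at most $\sigma(f)$.

Now declare $a$ the winner whenever an outside alternative wins. The resulting rule on $\{a,b,c\}$ is weakly unanimous. Extending utility vectors by zero shows that its susceptibility is at most $2\sigma(f)$. So we may assume $m=3$.

**Step 2: Bound the effect of a swap.** Put $\delta=n\sigma(f)$. Let $F(\pi)\in\Delta(\mathcal A)$ be the expected outcome when all $n$ votes are drawn from $\pi$. By the product rule, the derivative of $F$ at $\pi$ in the direction $e_{R'}-e_R$ is

$$n\,\mathbb E[f(H+e_{R'})-f(H+e_R)].\tag{2}$$

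Suppose that $R$ and $R'$ differ by a swap of two adjacent alternatives, and let $x$ be the third. Then $x$ is first in both rankings or last in both, so $e_x$ or $\vec1-e_x$ is a utility vector for both. This gives the following property.

> **(S)** One agent's switch between $R$ and $R'$ changes the probability of $x$ by at most $\sigma(f)$. Moving probability mass $t$ between $R$ and $R'$ changes $F_x$ by at most $\delta t$.

Arrange the rankings in the cycle
$$R_1=abc,\quad R_2=bac,\quad R_3=bca,\quad R_4=cba,\quad R_5=cab,\quad R_6=acb.$$
Its successive steps swap the pairs $ab,ac,bc,ab,ac,bc$.

**Step 3: Compare consecutive scales.** Fix a belief $\pi$. Let $s_2=s_5=1$, $s_1=s_4=-1$ and $s_3=s_6=0$, and define
$$\Psi(t)=\sum_i s_i\,F_b\big((1-t)\pi+te_{R_i}\big).$$
Fix $0<t\le1/2$ and write $\approx$ for equality up to $O(\delta t)$. We claim that $\Psi(2t)\approx2\Psi(t)$.

For beliefs $\rho',\rho$, let $\Phi(\rho',\rho)=F((1-2t)\pi+t\rho'+t\rho)$. This is symmetric in its arguments. Writing $i$ for the point mass at $R_i$, define
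$$r(\rho)=\Phi_b(4,\rho)-\Phi_b(5,\rho),\qquad \lambda(\rho)=\Phi_b(2,\rho)-\Phi_b(1,\rho)-r(\rho).$$
Note that $\lambda(\pi)=\Psi(t)$. Apply (S) to the first argument and use $\Phi_a+\Phi_b+\Phi_c=1$. With the second argument suppressed, we obtain

$$\begin{aligned}
r&\approx\Phi_a(5)-\Phi_a(4),\\
\lambda&\approx\Phi_a(1)-\Phi_a(2)+\Phi_a(4)-\Phi_a(5),\\
\lambda&\approx\Phi_b(3)-\Phi_b(4)+\Phi_b(6)-\Phi_b(1)\approx\Phi_c(4)-\Phi_c(3)+\Phi_c(1)-\Phi_c(6).
\end{aligned}$$

So $\lambda$ can be expressed, up to $O(\delta t)$, through any one coordinate of $\Phi$. By (S), moving mass of $\rho$ along any one step of the cycle changes $\lambda(\rho)$ by $O(\delta t)$. Five such moves turn any $\rho$ into the point mass at $R_1$. Hence $\lambda(1)\approx\lambda(2)\approx\lambda(\pi)$.

Likewise, $r$ can be expressed through $\Phi_b$ or $\Phi_a$, so it changes by $O(\delta t)$ along steps that swap $ac$ or $bc$. Hence $r(5)\approx r(1)$ and $r(4)\approx r(2)$. The symmetry of $\Phi$ now gives
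$$\Psi(2t)=\lambda(1)+r(1)+\lambda(2)+r(2)-r(4)-r(5)\approx2\Psi(t).$$

**Step 4: Descend to a single vote.** Weak unanimity gives $\Psi(1)=1$. By Step 3, halving $t$ changes $\Psi(t)/t$ by $O(\delta)$. We also have $\Psi(0)=0$ and
$$\Psi'(0)=n\beta(\pi),\qquad\text{where }\ \beta(\pi)=\sum_i s_i\,\mathbb E[f_b(H+e_{R_i})].$$
The second derivative of each of the four terms of $\Psi$ is $n(n-1)$ times an expected second difference of $f_b$. Thus $|\Psi''|\le8n^2$, and $|\Psi(t)/t-\Psi'(0)|\le4n^2t$. Taking $t=2^{-\lceil\log_2(8n^2)\rceil}$ yields

$$|n\beta(\pi)-1|\le\tfrac12+O(\delta\log n)\qquad\text{for every }\pi.\tag{3}$$

If $\pi$ is a point mass, then $\beta(\pi)$ is an integer, and the left side is at least $1$. Therefore $\delta=\Omega(1/\log n)$. □

## 4 A Rule with Optimal Susceptibility

A rule that always elects some agent's top choice is Pareto efficient, and in particular weakly unanimous. The next theorem therefore matches Theorem 1.

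**Theorem 2.** *Fix $m\ge3$. For every sufficiently large $n$, there is a voting rule $f$ that always elects some agent's top choice and satisfies*
$$\sigma(f)=O\!\left(\frac1{n\log n}\right).$$

*Proof.* Let $q=\lceil n^{0.98}\rceil$. Define the *popular rankings* of a profile, their number, and the *potential winners* by
$$T(h)=\{R:h_R\ge q\},\qquad\alpha(h)=|T(h)|\ge1,\qquad \mathrm{PW}(h)=\{\mathrm{top}(R):R\in T(h)\}.$$
Lemma 1 provides a lottery rule $G$, supported on the potential winners, with $\sigma(G)=O(1/(n\log n))$. When $\alpha=1$, $G$ is already deterministic and we set $f=G$. Lemmas 3 and 4 define $f(h)\in\mathrm{PW}(h)$ when $\alpha=2$ and $\alpha\ge3$. They also bound the influences of
$$\mathrm{Err}_2=(f-G)\,\mathbb 1\{\alpha=2\}\qquad\text{and}\qquad\mathrm{Err}_3=(f-G)\,\mathbb 1\{\alpha\ge3\}.$$
By subadditivity,
$$\sigma(f)\le\sigma(G)+\underbrace{O(n^{-1.1})}_{\alpha=2}+\underbrace{O(n^{-1.07})}_{\alpha\ge3}=O\!\left(\frac1{n\log n}\right).\qquad\square$$

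We now state and prove these lemmas. Put
$$K=3Lq,\qquad Q=\lfloor n/L\rfloor,\qquad Z=\sum_{K<\tau\le Q}\frac1\tau=\Theta(\log n).$$
Then $2K\le Q\le n/6$. The *quota* is a random integer in $(K,Q]$ that equals $\tau$ with probability $1/(Z\tau)$. Let $\Lambda$ be its distribution function. Define $g:\{0,\dots,n\}\to[0,1]$ by

$$g(j)=\begin{cases}0,&j<2K,\\ \Lambda(j)\,j/n,&2K\le j\le n/2,\\ 1-g(n-j),&j>n/2.\end{cases}$$

This function is non-decreasing and satisfies $g(j)+g(n-j)=1$. The middle formula remains valid for $2K\le j\le n-Q$.

**Lemma 1.** *There is a lottery rule $G$ with $\sigma(G)=O(1/(nZ))$ such that, for every profile $h$:*

1. *$G(h)$ is supported on $\mathrm{PW}(h)$;*
2. *if $\alpha(h)=2$ and $\mathrm{PW}(h)=\{a,b\}$ with $a\ne b$, then $G_a(h)=g(h[a\succ b])$;*
3. *if $\alpha(h)\ge3$, then $G_a(h)\ge n^{-0.6}/m$ for all $a\in\mathrm{PW}(h)$.*

*Proof.* We compare profiles $h=H+e_R$ and $h'=H+e_{R'}$. The *gain* under a lottery rule is the inner product of its change from $h$ to $h'$ with a utility vector for $R$.

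**Step 1: Eliminate with a random quota.** Let $\mathrm{RD}_W$ select a uniformly random agent's favorite alternative in $W$. For fixed $W$, its gain is never positive. Define
$$W_\tau(h)=\{\mathrm{top}(R''):h_{R''}\ge\tau\},\qquad G^0(h)=\sum_{K<\tau\le Q}\frac1{Z\tau}\,\mathrm{RD}_{W_\tau(h)}(h).$$
The sets $W_\tau(h)$ are nonempty because $Q\le n/L$.

We have $W_\tau(h)=W_\tau(h')$ except possibly when $\tau\in\{H_R+1,H_{R'}+1\}$. In any profile, fewer than $L\tau$ agents have their top choice outside $W_\tau$. So $\mathrm{RD}_{W_\tau}$ is within $\ell_1$-distance $2L\tau/n$ of $\mathrm{RD}_{\mathcal A}$, and the lottery for an exceptional $\tau$ changes by $O(\tau/n)$ from $h$ to $h'$. That lottery has weight $1/(Z\tau)$. Hence the gain under $G^0$ is at most $O(1/(nZ))$.

**Step 2: Decide two-way contests head-to-head.** Let $h_{(1)}\ge h_{(2)}\ge h_{(3)}$ be the three largest entries of $h$. We define $G^1(h)$ when $h_{(3)}\le2q$. Let $a$ and $b$ be the top choices of the most and second most frequent rankings. If $a=b$, set $G^1(h)=e_a$. Otherwise set
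$$G^1(h)=e_a+g(j)(e_b-e_a),\qquad j=h[b\succ a]\in\big[h_{(2)},\ h_{(2)}+2(L-2)q\big].$$
If $h_{(2)}\le2q+2$, then $j\le K$ and $G^1(h)=e_a$. So ties for second place do not affect the definition, and $G^1(h)$ is supported on $\mathrm{PW}(h)$. Ties for first place do not matter either, because $g(j)+g(n-j)=1$.

Suppose that $G^1$ is defined at both $h$ and $h'$. If $h_{(2)}\le2q+1$, then $G^1(h)=G^1(h')$. Otherwise the same two rankings lead in both profiles. Since $g$ is non-decreasing, the gain under $G^1$ is not positive in either case.

We next show that, wherever $G^1$ is defined,
$$\|G^0(h)-G^1(h)\|_1\le\frac{4K}{nZ}.\tag{4}$$
If $a=b$, both lotteries equal $e_a$. Otherwise the most frequent ranking always meets the quota, the second meets it with probability $\Lambda(h_{(2)})$, and no other ranking does. Thus
$$G^0(h)=e_a+\Lambda(h_{(2)})\,\frac jn\,(e_b-e_a).$$
If $j<2K$, both coefficients of $e_b-e_a$ lie between $0$ and $\Lambda(2K)\,2K/n\le2K/(nZ)$. If $j\ge2K$, then $h_{(2)}\ge j-K\ge j/2$ and $j\le n/2+K\le n-Q$. The coefficients then differ by
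$$\frac jn\big(\Lambda(j)-\Lambda(h_{(2)})\big)\le\frac jn\cdot K\cdot\frac2{Zj}=\frac{2K}{nZ}.$$
This proves (4).

**Step 3: Interpolate.** Let $\psi(h)$ be $(h_{(3)}-q)/q$ truncated to $[0,1]$, and put $G^2=(1-\psi)G^1+\psi G^0$. Where $G^1$ is undefined, $\psi=1$ and $G^2=G^0$.

If $G^1$ is undefined at $h$ or at $h'$, then $\psi=1$ at both and Step 1 applies. Otherwise,
$$\begin{aligned}G^2(h')-G^2(h)={}&(1-\psi(h))\big(G^1(h')-G^1(h)\big)+\psi(h)\big(G^0(h')-G^0(h)\big)\\&+\big(\psi(h')-\psi(h)\big)\big(G^0(h')-G^1(h')\big).\end{aligned}\tag{5}$$
Since $|\psi(h')-\psi(h)|\le1/q$, Steps 1 and 2 bound the gain under $G^2$ by $O(1/(nZ))$.

**Step 4: Give every potential winner some probability.** Let $\mu=n^{-0.6}$, and let $U(h)$ be uniform on $\mathrm{PW}(h)$. Set $G=G^2$ when $\alpha\le2$, and $G=(1-\mu)G^2+\mu U$ when $\alpha\ge3$. Properties 1–3 hold, since $\alpha\le2$ implies $\psi=0$.

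If $T(h)=T(h')$, the gain under $G$ is still at most $O(1/(nZ))$. Otherwise it is larger by at most $O(\mu)$. The latter case requires $H_R=q-1$ or $H_{R'}=q-1$, which has probability $O(q^{-1/2})$ by (1). The extra expected gain is $O(n^{-1.09})$. □

To make $G$ deterministic, we need a rounding that multinomial averages can hardly detect. Call $w\in C^\infty(\mathbb R^d)$ a *smooth weight* if it has two properties:

- For each fixed $k\ge0$, its partial derivatives of order $k$ are uniformly $O(n^{-0.49(d+k)})$.
- The sum of $|w|$ over the lattice points outside some cube of side $O(n^{0.51})$, called its *window*, is at most $e^{-\Omega(n^{0.02})}$.

**Claim 1.** *Let $1\le d<L$ and $n/2\le N\le n$, and let $p_1,\dots,p_{d+1}\ge q/(2n)$ sum to $1$. The probability mass function of the first $d$ coordinates of $\mathrm{Mult}(N,p)$ extends to a smooth weight.*

**Lemma 2.** *Let $1\le d<L$, and let $S$ be an integer translate of $\{x\in\mathbb Z^d_{\ge0}:\sum_ix_i\le M\}$, where $n/2\le M\le n$. Let $W\subseteq\mathcal A$, and let $G:S\to\Delta(W)$ have all entries at least $n^{-0.3d}/m$. There is a map $f:S\to W$ such that every smooth weight $w$ satisfies*
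$$\Big\|\sum_{x\in S}w(x)\big(f(x)-G(x)\big)\Big\|_1=O(n^{-0.46d-0.15}).$$

The proofs are in Appendices A.1 and A.2. The bound in Lemma 2 is uniform over weights with given implicit constants.

**Lemma 3 ($\alpha=2$).** *The winners $f(h)\in\mathrm{PW}(h)$ for $\alpha(h)=2$ can be chosen so that $I(\mathrm{Err}_2)=O(n^{-1.1})$.*

*Proof.* **Step 1: Round the head-to-head rule.** On $\{2K,\dots,n-2K\}$, both $g$ and $1-g$ are at least $g(2K)\ge K/(nZ)\ge n^{-0.3}$. Lemma 2 with $d=1$ rounds $g$ on this interval to a $\{0,1\}$-valued function $\chi$. Elsewhere $g$ is already $0$ or $1$, and we put $\chi=g$. The error $\varepsilon=\chi-g$, extended by zero to $\mathbb Z$, vanishes outside $(K,n-K)$.

If $\mathrm{PW}(h)=\{a,b\}$ with $a<b$, elect $a$ when $\chi(h[a\succ b])=1$ and elect $b$ otherwise. If $\mathrm{PW}(h)$ is a singleton, elect its member.

**Step 2: Bound binomial averages of the error.** Let $X=j_0+\mathrm{Bin}(N,p)$, where $0\le j_0\le Lq$ and $n-Lq\le N\le n$. We claim that, for $i\in\{0,1\}$,
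$$|\mathbb E\,\varepsilon(X+i)|=O(n^{-0.61}),\qquad|\mathbb E[\varepsilon(X+1)-\varepsilon(X)]|=O(n^{-1.1}).\tag{6}$$
If $\min(p,1-p)<q/(2n)$, Chernoff's bound places $X$ and $X+1$ outside $(K,n-K)$ with probability $1-e^{-\Omega(q)}$. Otherwise the mass function of $X$ extends to a smooth weight $w$ by Claim 1. By the mean value theorem, $n^{0.49}(w(x-1)-w(x))$ is also a smooth weight. Lemma 2 now gives (6).

**Step 3: Condition on the third-party votes.** We have
$$\mathrm{Err}_2(h)=\sum_T\mathbb 1\{h_R<q\text{ for all }R\notin T\}\;\varepsilon(h[a\succ b])\,(e_a-e_b),$$
where $T$ ranges over pairs of rankings with distinct top choices $a<b$. Indeed, a nonzero term has $h[a\succ b]>K$ and $h[b\succ a]>K$, which forces $T(h)=T$.

Fix $T$ and condition on the entries of $H$ outside $T$. If one of them is at least $q$, the term vanishes whatever the agent reports. Otherwise $H[a\succ b]$ has the form of $X$ above, and the agent's report adds $0$ or $1$ to it. Two cases remain.

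- All these entries are at most $q-2$. Then the indicator equals $1$ for every report. By (6), changing the report changes the conditional expectation by $O(n^{-1.1})$.
- Some entry equals $q-1$. This has probability $O(q^{-1/2})$ by (1), and the conditional expectation is $O(n^{-0.61})$ for every report.

Each case contributes $O(n^{-1.1})$, and there are $O(1)$ pairs $T$. □

**Lemma 4 ($\alpha\ge3$).** *The winners $f(h)\in\mathrm{PW}(h)$ for $\alpha(h)\ge3$ can be chosen so that $I(\mathrm{Err}_3)=O(n^{-1.07})$.*

*Proof.* Partition these profiles into sets $S_{T,y}$, according to $T=T(h)$ and the vector $y$ of entries outside $T$. After dropping one coordinate in $T$, each set is a simplex as in Lemma 2, with $d=|T|-1\ge2$ and $M\ge n-Lq$. The potential winners are constant on it. By Lemma 1, we may define $f$ on it using Lemma 2.

Fix a belief and a report $R$, and let $h=H+e_R$. For a fixed $T$, condition on the entries of $h$ outside $T$ being $y$. The entries in $T$ then form a translate of $\mathrm{Mult}(N,p)$ by $0$ or $e_R$, where $N\ge n-Lq$.

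If some $p_i<q/(2n)$, then $h\in S_{T,y}$ has conditional probability at most $e^{-\Omega(q)}$ by Chernoff's bound. Otherwise Claim 1 and Lemma 2 apply. In both cases,
$$\big\|\mathbb E\big[(f-G)(h)\,\mathbb 1\{h\in S_{T,y}\}\mid y\big]\big\|_1=O(n^{-0.46d-0.15})=O(n^{-1.07}).$$
Averaging over $y$ and summing over $T$ gives $\|\mathbb E\,\mathrm{Err}_3(H+e_R)\|_1=O(n^{-1.07})$ for every report $R$. □

This completes the proof of Theorem 2. A different choice of $q$ settles the tops-only case, as we show in Appendix A.3.

**Theorem 3.** *Fix $m\ge3$. The least susceptibility of a weakly unanimous, tops-only voting rule is $\Theta(1/n)$. A Pareto efficient rule attains this order.*

## 5 Conclusions and Future Work

For every fixed $m\ge3$, the smallest susceptibility of a deterministic, anonymous and weakly unanimous rule is $\Theta(1/(n\log n))$. For tops-only rules it is $\Theta(1/n)$.

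Our rule establishes this limit but is not meant for practical use. It need not be monotone or neutral, and its analysis requires a very large electorate. One direction for future work is to find the optimal rate under further axioms. Another is to determine the dependence on $m$, since the constant in Theorem 1 is absolute while the one in Theorem 2 grows with $m$.

## A Deferred Proofs

### A.1 Proof of Claim 1

For $\theta\in[-\pi,\pi]^d$, put $\theta_{d+1}=0$. The characteristic function $\varphi$ satisfies
$$|\varphi(\theta)|^2=\Big(1-2\sum_{i<j}p_ip_j\big(1-\cos(\theta_i-\theta_j)\big)\Big)^N.$$
Choose $i$ with $p_i\ge1/L$. Since $\theta_{d+1}=0$, some $\theta_j$ has circular distance at least $\|\theta\|_\infty/2$ from $\theta_i$. Keeping only this pair gives $|\varphi(\theta)|\le e^{-\Omega(q\|\theta\|_\infty^2)}$.

The inversion formula
$$w(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\varphi(\theta)\,e^{-\mathrm i\theta\cdot x}\,d\theta$$
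defines a real smooth extension of the mass function. Differentiating under the integral bounds its derivatives of order $k$ by $O(q^{-(d+k)/2})$, and $q\ge n^{0.98}$. Hoeffding's inequality provides the window. □

### A.2 Proof of Lemma 2

Distances are measured in the sup norm. Put $D=n^{1/3}$ and $\ell=n^{0.48}$. Let $\mathcal P$ be the space of polynomials in $d$ variables of degree less than $100L$, and let $r=\dim\mathcal P=O(1)$. We use two kinds of functions $v:S\to\mathbb R^W$.

- A *dipole* has $\sum_xv(x)=0$, total $\ell_1$-norm $O(1)$, and support of diameter $O(D)$.
- A *balanced* function has entries of size $O(1)$ and satisfies $\sum_xp(x)v(x)=0$ for all $p\in\mathcal P$. This amounts to at most $mr$ linear equations.

We will write $f-G$ as a small constant plus locally supported balanced functions and a few dipoles.

**Step 1: Form blocks and groups.** Choose a maximal set of centers in $S$ with pairwise distances greater than $D$. Assign each point to a nearest center. Each resulting *block* has diameter at most $2D$ and contains all points of $S$ within $D/2$ of its center.

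Every block has $\Omega(D^d)$ points. Indeed, one of the $d+1$ barycentric coordinates of its center is at least $M/(d+1)$, and we may move up to $D/(2d)$ units from this coordinate to each of the others.

Join two blocks if they contain points at distance $1$. The resulting graph is connected. The vertices of any finite connected graph can be ordered so that consecutive vertices are at graph distance at most three [Karaganis, 1968]. So we may list the blocks as $B_1,\dots,B_k$ with every $B_j\cup B_{j+1}$ of diameter $O(D)$.

Tile $\mathbb R^d$ by cubes of side $\ell$. A *group* $\Gamma$ consists of the indices of the blocks whose centers lie in one cube. Its *region* is $\bigcup_{j\in\Gamma}(B_j\cup B_{j+1})$, where $B_{k+1}=\emptyset$. Each region lies within $O(D)$ of its cube, and each point lies in at most two regions.

**Step 2: Make the block totals integral.** Round the coordinates of $\sum_xG(x)$ up or down, preserving their sum $|S|$. This amounts to adding to $G$ a constant vector $\gamma$ with coordinate sum zero and $\|\gamma\|_\infty\le1/|S|=O(n^{-d})$.

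Fix $a_0\in W$. For $j<k$ and $a\in W\setminus\{a_0\}$, let $t_{j,a}$ be the sum of $G_a+\gamma_a$ over $B_1\cup\dots\cup B_j$. Let $\nu_j$ be the uniform distribution on $B_j$, and define the dipoles
$$v_{j,a}=(\nu_j-\nu_{j+1})(e_a-e_{a_0}).$$
For each group $\Gamma$, consider the polytope of coefficients $\xi_{j,a}$, with $j\in\Gamma$ and $j<k$, such that
$$t_{j,a}+\xi_{j,a}\in\big[\lfloor t_{j,a}\rfloor,\ \lfloor t_{j,a}\rfloor+1\big]\qquad\text{and}\qquad\sum_{j,a}\xi_{j,a}v_{j,a}\ \text{ is balanced}.$$
It contains zero, so it has a vertex. At a vertex, at most $mr$ coefficients lie strictly inside their intervals. Move these to endpoints. The group's sum is now a balanced function plus $O(1)$ dipoles.

Let $G'=G+\gamma+\sum_{j,a}\xi_{j,a}v_{j,a}$, summing over all groups. The total of $G'_a$ over the first $j$ blocks is the integer $t_{j,a}+\xi_{j,a}$. The totals over $S$ are integers too, and the coordinates of $G'(x)$ sum to one. Hence every alternative has an integer total in every block. Finally, the entries of $G'-G$ are $O(D^{-d})=o(n^{-0.3d})$, so $G'$ takes values in $\Delta(W)$.

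**Step 3: Round inside the blocks.** For each group, consider the maps $Y:\bigcup_{j\in\Gamma}B_j\to\Delta(W)$ that have the same block totals as $G'$ and for which $Y-G'$, extended by zero, is balanced. They form a nonempty polytope. Let $Y$ be a vertex.

Suppose that a block has $z\ge1$ points at which $Y$ is not deterministic. Form the bipartite graph whose edges are the pairs $(x,a)$ in this block with $0<Y_a(x)<1$. The totals at each point and for each alternative are integers, so every non-isolated vertex has degree at least two. The graph therefore contains a cycle, and it has at least $2z$ edges on at most $z+m$ non-isolated vertices.

The perturbations of these entries that preserve all totals form a space of the same dimension as the cycle space, which is at least $\max(1,z-m)$. These dimensions sum to at most $mr$ over the blocks of the group. Otherwise some nonzero perturbation would also preserve balance, and $Y$ would not be a vertex. So the group has only $O(1)$ non-deterministic points.

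In each block, the totals of $Y$ over these points are nonnegative integers that sum to the number of points. Assign winners to the points with exactly these totals. This changes $Y$ by $O(1)$ dipoles per group and defines $f$. Altogether,
$$f-G=\gamma+\sum_\Gamma(U_\Gamma+V_\Gamma),$$
where $U_\Gamma$ is balanced, $V_\Gamma$ is a sum of $O(1)$ dipoles, and both are supported on the region of $\Gamma$.

**Step 4: Sum against a smooth weight.** We have $\sum_x|w(x)|=O(n^{0.02d})$, so $\gamma$ contributes $O(n^{-0.98d})$. The groups whose regions miss the window contribute at most $e^{-\Omega(n^{0.02})}$ in total.

There are $O(n^{0.03d})$ other groups. For each of them, subtract from $w$ its Taylor polynomial of degree $100L-1$ at a point of the region. This shows that $U_\Gamma$ contributes
$$O\big(\ell^{\,d+100L}\,n^{-0.49(d+100L)}\big)=O(n^{-L}).$$
Each dipole contributes $O(D\,\|\nabla w\|_\infty)=O(n^{1/3-0.49(d+1)})$. Since $L>d$, the total is
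$$O\big(n^{-0.98d}+n^{0.03d-L}+n^{-0.46d+1/3-0.49}\big)=O(n^{-0.46d-0.15}).\qquad\square$$

### A.3 Proof of Theorem 3

**Upper bound.** Repeat the construction of Section 4 with $q=\lfloor n/(12L^2)\rfloor$. We still have $2K\le Q$, but now $Z=\Theta(1)$. Omit the truncation of $g$, so that $g(j)=\Lambda(j)j/n$ for all $j\le n/2$. Then $g$ has increments $O(1/n)$.

Below $2K$, the proof of Lemma 1 used only that $g$ is non-decreasing, vanishes on $[0,K]$, and is at most $\Lambda(j)j/n$. It therefore still applies. Moreover, $G^0$ and $G^1$ now change by $O(1/n)$ in $\ell_1$-norm when one vote changes. Equations (4) and (5), followed by Step 4 of that proof, give $I(G)=O(1/n)$. Claim 1 and Lemma 4 are unchanged.

In Lemma 3, use instead
$$\chi(j)=\lfloor t_j\rfloor-\lfloor t_{j-1}\rfloor,\qquad t_j=\sum_{0\le i\le j}g(i).$$
The error $\varepsilon=\chi-g$ again vanishes outside $(K,n-K)$. It is also the first difference of a sequence bounded by $1$.

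When $p$ and $1-p$ are at least $q/(2n)=\Omega(1)$, the first difference of the binomial mass function has $\ell_1$-norm $O(n^{-1/2})$, by unimodality and (1). Writing the binomial as a convolution of two halves bounds the $\ell_1$-norm of its second difference by $O(1/n)$. Summation by parts therefore gives (6) with the bounds $O(n^{-1/2})$ and $O(1/n)$. The other values of $p$ are handled by Chernoff's bound as before. Step 3 of Lemma 3 then yields $I(\mathrm{Err}_2)=O(1/n)$, and hence $I(f)=O(1/n)$.

Finally, replace each vote by a fixed ranking with the same top choice before applying $f$. This maps i.i.d. votes to i.i.d. votes. The resulting rule is tops-only, elects some agent's top choice, and has susceptibility at most $I(f)$.

**Lower bound.** This bound is Carroll's, and we include a proof for completeness. Step 1 of Theorem 1 preserves the tops-only property, so assume $m=3$ and identify votes with their top choices. Suppose that $\delta=n\sigma(f)$ is below a sufficiently small absolute constant.

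First, $b$ never wins when every vote is $a$ or $c$. Otherwise, let $j\ge1$ be the least number of $c$-votes at which it does. Exchanging $a$ and $c$ if necessary, we may assume $j\le n/2$. Let each vote be $c$ with probability $p$ and $a$ otherwise. Then $F_b$ is a sum of terms $b_i(p)=\Pr(\mathrm{Bin}(n,p)=i)$ with $i\ge j$, including $i=j$. At $np=j-\sqrt j/2$, all of these terms are increasing, and (1) gives
$$\frac{dF_b}{dp}\ge\frac{j-np}{p(1-p)}\,b_j(p)=\Omega(1).$$
This contradicts (S).

Next, let $\pi$ be any belief supported on $a$-votes and $c$-votes. Then $\beta(\pi)$ is the probability that $b$ wins when the agent votes for $b$. By (3), it is $O(\log n/n)$. But every histogram of $a$-votes and $c$-votes has probability $\Omega(n^{-1/2})$ under some such belief. So for large $n$, $b$ never wins with a single vote either.

Under these beliefs, the winner is therefore $a$ or $c$ whatever the agent reports. By (S), changing her vote from $a$ to $b$ and then to $c$ changes the probability of $a$ by at most $2\sigma(f)$. Integrating (2) from unanimity for $a$ to unanimity for $c$ gives $1\le2\delta$, a contradiction. □
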